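\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inth}{\underline{h}}

\title{A Short Proof of It\^o's Formula for Gaussian Processes\\
with Stochastic Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the It\^o formula of Bender (Ann.\ Probab.\ 48, 2020) for Gaussian
processes with stochastic discontinuities, in its full generality. The jump terms are obtained
as weak limits of a single Taylor remainder, and the formula follows by summing this remainder
over the tagged partitions which define the integral. No chain rule and no Young-Stieltjes
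integration theory is needed.
\end{abstract}

\section{Introduction}

The Skorokhod type It\^o formula for a centered Gaussian process $X$ with variance function $V$
goes back to Al\`os, Mazet and Nualart \cite{AMN}. For various classes of stochastically
continuous processes, see e.g.\ \cite{AMN,MV,NT}, it states that
$$
F(X_T)=F(X_0)+\int_0^T F'(X_s)\,d^\diamond X_s+\frac12\int_0^T F''(X_s)\,dV(s).
$$
Bender \cite[Theorem 5.1]{Be} determined the additional terms which arise on the set $D_X$ of
stochastic discontinuities. If, for instance, $X$ is stochastically right-continuous with left
limits, one has to add
$$
\sum_{s\in D_X}\Bigl(F(X_s)-F(X_{s-})-F'(X_s)(X_s-X_{s-})
+\frac12F''(X_s)E[(X_s-X_{s-})^2]\Bigr)
$$
to the right-hand side. His general result, which is Theorem \ref{thm:Ito} below, allows for
discontinuities from both sides and for one-sided limits which exist only weakly in $L^2$.

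The proof in \cite{Be}, the only one we know of, rests on a two-dimensional chain rule for
functions of mixed regularity. This rule is established for the Young-Stieltjes integral,
following Norvai\v sa \cite{No}, and is then carried over to the Henstock-Kurzweil integral by a
theorem of Dudley and Norvai\v sa \cite{DN}. We work instead with the remainder
\begin{equation}\label{eq:R}
R(s,t):=F(X_t)-F(X_s)-F'(X_s)(X_t-X_s)-\frac12F''(X_s)E[(X_t-X_s)^2],
\end{equation}
where $t$ may lie on either side of $s$. The proof consists of three observations:
\begin{itemize}
\item[i)] Up to sign, the jump terms are the weak limits of $R(s,t)$ as $t\downarrow s$ and
$t\uparrow s$. They inherit their $L^2$-bounds from Taylor's estimate for $R(s,t)$.
\item[ii)] If we expand around the \emph{tags} of a partition, a Riemann sum for the stochastic
integral telescopes. What is left is a Riemann sum for the $dV$-integral and a sum of
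$S$-transforms of $R$.
\item[iii)] A gauge can force any finitely many points to be tags. These points produce their
jump terms, and the contribution of all other tags is small by the very definition of the
regularity assumed in \cite{Be}.
\end{itemize}
In this way the existence of the integral and the formula are obtained in one step. Only textbook
results are used without proof.

Sections \ref{sec_weak} and \ref{sec_integral} introduce the objects which appear in the formula.
Section \ref{sec_ito} contains the theorem and its proof. In Section \ref{sec_comparison} we
describe which steps of the earlier proof have become unnecessary and which ideas are borrowed.
The appendix recalls a standard fact on integrators of bounded variation.

\section{Gaussian processes and weak one-sided limits}\label{sec_weak}

Let $(X_t)_{t\in[0,T]}$ be a centered Gaussian process whose variance function $V(t)=E[X_t^2]$
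has finite total variation $v_1(V)$, and let $\lambda:=\sup_t V(t)$. We write $(L^2_X)$ for the
$L^2$-space of the completed $\sigma$-field generated by $X$, and $H_X$ for the closed linear span
of the $X_t$. The functions $\inth(t):=E[X_th]$, $h\in H_X$, form the \emph{Cameron-Martin space}.
The \emph{$S$-transform} of $\xi\in(L^2_X)$ is
$$
(S\xi)(h):=E[\xi\exp^\diamond(h)],\qquad \exp^\diamond(h):=e^{h-E[h^2]/2},\quad h\in H_X.
$$
We use three classical facts.
\begin{itemize}
\item[(G1)] If $\A$ is dense in $H_X$, then $\{\exp^\diamond(h);\,h\in\A\}$ is total in $(L^2_X)$
\cite[Corollary 3.40]{Ja}. Hence a bounded sequence $(\xi_n)$ in $(L^2_X)$ converges weakly to
$\xi\in(L^2_X)$, if $(S\xi_n)(h)\to(S\xi)(h)$ for all $h\in\A$.
\item[(G2)] If $g_1,\dots,g_n,h\in H_X$ and $\xi=G(g_1,\dots,g_n)\in(L^2_X)$ for a Borel function
$G$, then $(S\xi)(h)=E[G(g_1+E[g_1h],\dots,g_n+E[g_nh])]$ \cite[Theorem 14.1]{Ja}.
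\item[(G3)] If $(\xi,\eta)$ is a centered Gaussian vector, $f\in\mathcal C^1(\R)$, and $f(\xi)$,
$f'(\xi)$ are square integrable, then $E[f(\xi)\eta]=E[f'(\xi)]E[\xi\eta]$ (Gaussian integration
by parts).
\end{itemize}

Consider a continuous function $f$ such that
\begin{equation}\label{eq:growth}
|f(x)|\le Ce^{ax^2},\quad x\in\R,\qquad\text{for constants $C,a\ge0$ with $4a\lambda<1$.}
\end{equation}
We fix $p>2$ with $2pa\lambda<1$. Then
\begin{equation}\label{eq:Lp}
\sup_{t\in[0,T]}\|e^{aX_t^2}\|_p\le(1-2pa\lambda)^{-1/(2p)}<\infty .
\end{equation}
Let $N$ be a standard normal variable independent of $X$ (on an enlarged space), and put
$$
\psi_f(v,x):=E[f(x+\sqrt v N)],\qquad (v,x)\in[0,\lambda]\times\R .
$$
By (G2),
\begin{equation}\label{eq:Sf}
(Sf(X_t))(h)=\psi_f(V(t),\inth(t)).
\end{equation}
For $|x|\le M$, the variables $f(x+\sqrt vN)$ have the square integrable majorant
$Ce^{a(M+\sqrt\lambda|N|)^2}$, so $\psi_f$ is continuous. If $F\in\mathcal C^2(\R)$ and $F,F',F''$
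satisfy \eqref{eq:growth}, the same majorant lets us differentiate under the expectation. Using
(G3) for the last equality, we get
\begin{equation}\label{eq:heat}
\partial_x\psi_F=\psi_{F'},\qquad \partial_x^2\psi_F=\psi_{F''},\qquad
\partial_v\psi_F=\frac{E[F'(x+\sqrt vN)N]}{2\sqrt v}=\frac12\psi_{F''},
\end{equation}
where the derivative in $v$ is taken for $0<v<\lambda$ only.

A function $u:[0,T]\to\R$ is \emph{regulated}, if all its one-sided limits $u(s\pm)$ exist, or,
equivalently, if it is a uniform limit of step functions \cite[(7.6.1)]{Di}. We set
$\Delta^+u(s):=u(s+)-u(s)$ and $\Delta^-u(s):=u(s)-u(s-)$, and likewise for processes. Throughout,
a limit from the left at $0$, or from the right at $T$, means the value at that point.

Suppose that $\inth$ is regulated for all $h$ in a dense subset of $H_X$. As $(X_t)$ is bounded in
$H_X$, it then has weak limits $X_{s\pm}\in H_X$ as $t\to s\pm$. They satisfy
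$E[X_{s\pm}h]=\inth(s\pm)$ and, because the norm is weakly lower semicontinuous,
$V^\pm(s):=E[X_{s\pm}^2]\le V(s\pm)$. Expanding the square gives
\begin{equation}\label{eq:q}
q^\pm(s):=\lim_{t\to s\pm}E[(X_t-X_s)^2]=E[(\Delta^\pm X_s)^2]+V(s\pm)-V^\pm(s).
\end{equation}
Centered Gaussian variables tend to zero in probability if and only if their variances do. So the
set of times at which $X$ is not continuous in probability is
\begin{equation}\label{eq:DX}
D_X=\{s\in[0,T];\;q^+(s)+q^-(s)>0\}.
\end{equation}

\section{Wick-Skorokhod integration}\label{sec_integral}

A \emph{tagged partition} $\tau$ divides $[0,T]$ into finitely many non-overlapping closed
intervals of positive length and selects a point, the \emph{tag}, in each of them. Given a
\emph{gauge} $\delta:[0,T]\to(0,\infty)$, it is \emph{$\delta$-fine}, if each interval lies in
$[y-\delta(y),y+\delta(y)]$, where $y$ is its tag. Merging two adjacent intervals with the same tag
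affects neither this property nor the Riemann sums below. We therefore take the tags to be
distinct, write $y\in\tau$ if $y$ is a tag, and denote its interval by $[y^-_\tau,y^+_\tau]$.

A statement holds \emph{eventually}, if for some gauge $\delta$ it holds for all $\delta$-fine
$\tau$. Every gauge admits a fine partition (Cousin's lemma, see \cite{Ba}), and the minimum of
two gauges is a gauge. So this defines a limit $\lim_\tau$ which obeys the usual rules. The
\emph{Henstock-Kurzweil integral} is
$$
\int_0^T g(s)\,du(s):=\lim_\tau\sum_{y\in\tau}g(y)\bigl(u(y^+_\tau)-u(y^-_\tau)\bigr),
$$
whenever this limit exists in $\R$.

The space $W_2^*$ consists of the regulated functions $u$ such that
$$
\sigma_2(u):=\sum_{s\in[0,T]}\bigl(|\Delta^-u(s)|^2+|\Delta^+u(s)|^2\bigr)<\infty
$$
and such that, for each $\epsilon>0$, all refinements $\{s_0<\dots<s_n\}$ of some partition of
$[0,T]$ satisfy $|\sum_i(u(s_i)-u(s_{i-1}))^2-\sigma_2(u)|<\epsilon$. Our assumption on $X$ is:
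\begin{itemize}
\item[{\bf (H)}] The set $\A:=\{h\in H_X;\;\inth\in W_2^*\}$ is dense in $H_X$.
\end{itemize}
This is condition (H) of \cite{Be} without the separability of the Cameron-Martin space, which we
do not use. The integral is also the one of \cite{Be}.

\begin{defi}\label{def:integral}
Assume (H), and let $Z:[0,T]\to(L^2_X)$. An element $I\in(L^2_X)$ is the
\emph{Wick-Skorokhod integral} $\int_0^TZ_s\,d^\diamond X_s$, if for each $h\in\A$ the
Henstock-Kurzweil integral $\int_0^T(SZ_s)(h)\,d\inth(s)$ exists and equals $(SI)(h)$.
\end{defi}

By (G1) there is at most one such $I$. The next lemma is all we need to know about gauges.

\begin{lem}\label{lem:tags}
Let $\Lambda\subset[0,T]$ be finite.
\begin{itemize}
\item[(a)] Eventually, every point of $\Lambda$ is a tag, and the intervals of the other tags do
not meet $\Lambda$.
\item[(b)] If $u$ has one-sided limits at $s\in\Lambda$, then $\lim_\tau u(s^\pm_\tau)=u(s\pm)$.
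\item[(c)] If $u\in W_2^*$, then, with $\sum_\pm$ denoting the sum over both signs,
$$
\lim_\tau\sum_{y\in\tau\setminus\Lambda}\sum_\pm\bigl(u(y^\pm_\tau)-u(y)\bigr)^2
=\sum_{s\notin\Lambda}\sum_\pm|\Delta^\pm u(s)|^2 .
$$
\end{itemize}
\end{lem}

\begin{proof}
Choose $\delta(y)$ smaller than the distance from $y$ to $\Lambda\setminus\{y\}$. In a
$\delta$-fine partition, an interval which contains $s\in\Lambda$ must have the tag $s$. This
proves (a). It also shows that $s$ lies in only one interval, so that $s^-_\tau<s$ unless $s=0$,
and $s<s^+_\tau$ unless $s=T$. Decreasing $\delta(s)$ now gives (b).

For $\Lambda=\emptyset$, the sum on the left of (c) is the sum of the squared increments of $u$
along the partition formed by all tags and endpoints of $\tau$. By (a), this partition eventually
refines any given one, so the limit is $\sigma_2(u)$. For general $\Lambda$, subtract the finitely
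many terms with $y\in\Lambda$ and use (b).
\end{proof}

\section{It\^o's formula}\label{sec_ito}

Let $\mu_V$ be the signed measure on $[0,T]$ with $\mu_V([0,t])=V(t+)-V(0)$. The $dV$-integral
below is the Bochner integral in $(L^2_X)$ with respect to $\mu_V$. By Fubini's theorem, it agrees
with the pathwise Lebesgue-Stieltjes integral for any jointly measurable version of $X$.

\begin{thm}[{Bender \cite[Theorem 5.1]{Be}}]\label{thm:Ito}
Let $X$ be a centered Gaussian process which satisfies (H) and whose variance function $V$ has
bounded variation. With $q^\pm(s)=E[(\Delta^\pm X_s)^2]+V(s\pm)-V^\pm(s)$, assume that
\begin{equation}\label{eq:ass}
\sum_{s\in D_X\cap[0,T)}q^+(s)+\sum_{s\in D_X\cap(0,T]}q^-(s)<\infty .
\end{equation}
Let $F\in\mathcal C^2(\R)$ be such that $F,F',F''$ obey \eqref{eq:growth}. Then $D_X$ is at most
countable, the integral $\int_0^TF'(X_s)\,d^\diamond X_s$ exists, and, in $(L^2_X)$,
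\begin{align*}
&F(X_T)-F(X_0)=\int_0^TF'(X_s)\,d^\diamond X_s+\frac12\int_0^TF''(X_s)\,dV(s)\\
&\quad+\sum_{s\in D_X\cap(0,T]}\Bigl(F(X_s)-\psi_F(V(s-)-V^-(s),X_{s-})
-F'(X_s)\Delta^-X_s+\frac12F''(X_s)q^-(s)\Bigr)\\
&\quad+\sum_{s\in D_X\cap[0,T)}\Bigl(\psi_F(V(s+)-V^+(s),X_{s+})-F(X_s)
-F'(X_s)\Delta^+X_s-\frac12F''(X_s)q^+(s)\Bigr).
\end{align*}
Both series are absolutely convergent in $(L^2_X)$.
\end{thm}

The hypotheses of the theorem are assumed for the rest of this section. The summands of the two
series are $-J_s^-$ and $J_s^+$, where, for $s\in[0,T]$,
$$
J^\pm_s:=\psi_F(V(s\pm)-V^\pm(s),X_{s\pm})-F(X_s)-F'(X_s)(X_{s\pm}-X_s)-\frac12F''(X_s)q^\pm(s).
$$
We first identify them as the one-sided limits of the remainder \eqref{eq:R}.

\begin{prop}\label{prop:jumps}
For every $s\in[0,T]$, $R(s,t)\to J_s^\pm$ weakly in $(L^2_X)$ as $t\to s\pm$. Moreover,
$\|J_s^\pm\|_2\le Kq^\pm(s)$ for a constant $K$ independent of $s$. In particular, $J_s^\pm=0$ for
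$s\notin D_X$, and $\sum_s\|J_s^\pm\|_2<\infty$.
\end{prop}

\begin{proof}
We pass to the limit in \eqref{eq:R} term by term. Let $w:=V(s\pm)-V^\pm(s)$. Then
$W:=X_{s\pm}+\sqrt wN$ is centered Gaussian with variance $V(s\pm)\le\lambda$, so that
$\psi_F(w,X_{s\pm})=E[F(W)\,|\,X_{s\pm}]$ belongs to $(L^2_X)$. By (G2) and \eqref{eq:Sf},
$$
(S\psi_F(w,X_{s\pm}))(h)=E[F(W+\inth(s\pm))]=\psi_F(V(s\pm),\inth(s\pm))
=\lim_{t\to s\pm}(SF(X_t))(h).
$$
As $F(X_t)$ is bounded in $(L^2_X)$ by \eqref{eq:Lp}, it converges weakly to $\psi_F(w,X_{s\pm})$
by (G1). Next, \eqref{eq:Lp} and H\"older's inequality show that $g\mapsto F'(X_s)g$ is a bounded
linear map from $H_X$ to $(L^2_X)$, because the moments of a centered Gaussian variable are
controlled by its variance. This map preserves weak convergence, so
$F'(X_s)(X_t-X_s)\to F'(X_s)(X_{s\pm}-X_s)$ weakly. The last term of \eqref{eq:R} converges by
\eqref{eq:q}. This proves the first assertion.

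By Taylor's theorem and \eqref{eq:growth},
$$
|R(s,t)|\le\frac C2\bigl(e^{aX_s^2}+e^{aX_t^2}\bigr)\bigl((X_t-X_s)^2+E[(X_t-X_s)^2]\bigr).
$$
The last factor has the law of $(N^2+1)E[(X_t-X_s)^2]$. Hence \eqref{eq:Lp} and H\"older's
inequality give $\|R(s,t)\|_2\le KE[(X_t-X_s)^2]$. Letting $t\to s\pm$, we obtain
$\|J^\pm_s\|_2\le Kq^\pm(s)$ by weak lower semicontinuity of the norm. The final assertion follows
from \eqref{eq:DX} and \eqref{eq:ass}, since $q^-(0)=q^+(T)=0$.
\end{proof}

We now fix $h\in\A$ and, recalling \eqref{eq:Sf}, put
$$
r(s,t):=(SR(s,t))(h),\qquad
f_k(t):=(SF^{(k)}(X_t))(h)=\psi_{F^{(k)}}(V(t),\inth(t)),\quad k=0,1,2.
$$
By (G2) and (G3), the $S$-transform of $F'(X_s)(X_t-X_s)$ at $h$ is
$$
E\bigl[F'(X_s+\inth(s))\bigl(X_t-X_s+\inth(t)-\inth(s)\bigr)\bigr]
=f_2(s)E[X_s(X_t-X_s)]+f_1(s)(\inth(t)-\inth(s)).
$$
Since $2E[X_s(X_t-X_s)]+E[(X_t-X_s)^2]=V(t)-V(s)$, it follows that
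\begin{equation}\label{eq:r}
r(s,t)=f_0(t)-f_0(s)-f_1(s)\bigl(\inth(t)-\inth(s)\bigr)-\frac12f_2(s)\bigl(V(t)-V(s)\bigr).
\end{equation}
When $r$ is summed over a fine partition, only the jump terms survive.

\begin{prop}\label{prop:sum}
For either sign,
$\displaystyle\ \lim_\tau\sum_{y\in\tau}r(y,y_\tau^\pm)=\sum_{s\in[0,T]}(SJ^\pm_s)(h)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:jumps}, the limits $r(s,s\pm)$ exist, equal $(SJ_s^\pm)(h)$, and are
absolutely summable over $s$.

Add and subtract $\psi_F(V(s),\inth(t))$ in \eqref{eq:r}. In view of \eqref{eq:heat}, Taylor's
theorem for $\psi_F(V(s),\cdot)$ and the mean value theorem for $\psi_F(\cdot,\inth(t))$ yield
$$
2r(s,t)=\psi_{F''}(V(s),x)\bigl(\inth(t)-\inth(s)\bigr)^2
+\bigl[\psi_{F''}(v,\inth(t))-\psi_{F''}(V(s),\inth(s))\bigr]\bigl(V(t)-V(s)\bigr)
$$
for some $x$ between $\inth(s)$ and $\inth(t)$ and some $v$ between $V(s)$ and $V(t)$. On
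$[0,\lambda]\times[\inf\inth,\sup\inth]$, the function $\psi_{F''}$ is uniformly continuous, and
$|\psi_{F''}|$ is bounded by a constant $L$.

Let $\epsilon>0$. Approximate $V$ and $\inth$ uniformly by step functions, and let $\Lambda$ be the
finite set of their break points. If the approximation is close enough, the square bracket has
modulus at most $\epsilon$ whenever the closed interval between $s$ and $t$ does not meet
$\Lambda$. For such $s$ and $t$,
\begin{equation}\label{eq:rbound}
|r(s,t)|\le L\bigl(\inth(t)-\inth(s)\bigr)^2+\epsilon\,|V(t)-V(s)|.
\end{equation}
Enlarging $\Lambda$, we may also assume that
$$
\sum_{s\notin\Lambda}\sum_\pm\bigl(|\Delta^\pm\inth(s)|^2+|r(s,s\pm)|\bigr)\le\epsilon .
$$
By Lemma \ref{lem:tags}(a) and \eqref{eq:rbound}, we then have, eventually,
\begin{align*}
\Bigl|\sum_{y\in\tau}r(y,y^\pm_\tau)-\sum_{s\in[0,T]}r(s,s\pm)\Bigr|
&\le\sum_{s\in\Lambda}\bigl|r(s,s_\tau^\pm)-r(s,s\pm)\bigr|\\
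&\quad+L\sum_{y\in\tau\setminus\Lambda}\bigl(\inth(y_\tau^\pm)-\inth(y)\bigr)^2
+\epsilon\,v_1(V)+\epsilon .
\end{align*}
By Lemma \ref{lem:tags}(b) and (c), the upper limit of the right-hand side is at most
$(L+v_1(V)+1)\epsilon$. As $\epsilon$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ito}]
A summable family of positive numbers is at most countable. Hence $D_X$ is at most countable by
\eqref{eq:DX} and \eqref{eq:ass}. Both series converge absolutely by Proposition \ref{prop:jumps}.
The map $s\mapsto F''(X_s)$ is bounded in $L^p$, where $p>2$, and continuous in probability outside
$D_X$. So it is continuous in $(L^2_X)$ outside a countable set, and therefore Bochner integrable.
We can thus define
$$
I:=F(X_T)-F(X_0)-\frac12\int_0^TF''(X_s)\,dV(s)-\sum_{s\in D_X}(J_s^+-J_s^-)\ \in(L^2_X).
$$
As $J_0^-=J_T^+=0$, it remains to show that $I=\int_0^TF'(X_s)\,d^\diamond X_s$.

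Let $h\in\A$. We evaluate $r(y,y_\tau^+)-r(y,y_\tau^-)$ by \eqref{eq:r} and sum over $y\in\tau$.
The terms with $f_0$ telescope, and we get
\begin{align*}
\sum_{y\in\tau}f_1(y)\bigl(\inth(y_\tau^+)-\inth(y_\tau^-)\bigr)
&=f_0(T)-f_0(0)-\frac12\sum_{y\in\tau}f_2(y)\bigl(V(y_\tau^+)-V(y_\tau^-)\bigr)\\
&\quad-\sum_{y\in\tau}\bigl(r(y,y_\tau^+)-r(y,y_\tau^-)\bigr).
\end{align*}
Since $f_2$ is regulated, the first sum on the right tends to $\int f_2\,d\mu_V$ by Lemma
\ref{lem:BV}, and this is the $S$-transform of $\int_0^TF''(X_s)\,dV(s)$ at $h$. The second sum
tends to $\sum_s(S(J_s^+-J_s^-))(h)$ by Proposition \ref{prop:sum}. Hence the left-hand side
converges to $(SI)(h)$. That is, $\int_0^T(SF'(X_s))(h)\,d\inth(s)$ exists and equals $(SI)(h)$,
as required in Definition \ref{def:integral}.
\end{proof}

\section{Comparison to the literature}\label{sec_comparison}

We conclude by relating the argument to its predecessors.
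\begin{enumerate}
\item Bender \cite{Be}: The theorem and its framework are his. So are the formula for the weak
limits of $F(X_t)$, the Gaussian computation behind \eqref{eq:r}, and the use of Taylor's theorem
and H\"older's inequality for the jump terms. All of these are proved again above. The following
parts of his proof are no longer needed.
\begin{itemize}
\item The chain rule \cite[Theorem A.1]{Be} and the theory behind it. This includes the
Young-Stieltjes integral, the description of $W_2^*$ by $2$-variations on open intervals
\cite[Lemma 4.1]{No}, and the comparison theorem \cite[Part I, Theorem F.2]{DN}.
\item The $1/2$-H\"older estimate for $\partial_x\psi_F$ in the variance, with a continuous
coefficient vanishing on the diagonal, and the differentiability of $\psi_F$ at variance zero.
Because we expand around the tag and move the space variable first, we never compare
$\partial_x\psi_F$ at two different variances.
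\item The direct estimate of the jump terms, in which $F$ is smoothed by an auxiliary Gaussian
variable. We estimate before passing to the weak limit, where no smoothing is present.
\item The separability argument for the countability of $D_X$. Omitting separability from (H) does
not enlarge the class of processes, since it follows from the countability of $D_X$, as noted in
\cite[Section 2]{Be}.
\end{itemize}
\item Kubo \cite{Kubo}: The idea of proving It\^o formulas through the $S$-transform and the heat
equation originates there. See also \cite{BeSPA} for fractional Brownian motion.
\item Nualart and Taqqu \cite{NT}: These authors combine Taylor expansions with Wick-Riemann sums
for continuous Gaussian processes, under conditions on the covariances of the increments. We sum
the remainders only after taking the $S$-transform, so that only $\inth$ and $V$ matter.
\item F\"ollmer \cite{Fo} and Norvai\v sa \cite{No}: Isolating finitely many jumps and bounding the
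rest by Taylor's theorem is the usual scheme for pathwise change of variable formulas. A recent
instance, for refinement integrals, is \cite{LG}.
\item Gauge integration: Forcing prescribed points to be tags is a standard device, see \cite{Ba}.
Gauges are applied to Young integrals in \cite{BC}. The subtraction argument in Lemma
\ref{lem:tags}(c) is in the spirit of Pratt's lemma \cite{Pr}.
\end{enumerate}

\appendix

\section{Integrators of bounded variation}

For completeness, we prove the following well-known fact.

\begin{lem}\label{lem:BV}
If $g$ is regulated and $V$ has bounded variation, then
$$
\lim_\tau\sum_{y\in\tau}g(y)\bigl(V(y_\tau^+)-V(y_\tau^-)\bigr)=\int_{[0,T]}g\,d\mu_V .
$$
\end{lem}

\begin{proof}
For $g={\bf 1}_{[0,s]}$ and $g={\bf 1}_{[0,s)}$, the sum eventually equals $V(s_\tau^+)-V(0)$ and
$V(s_\tau^-)-V(0)$, respectively, by Lemma \ref{lem:tags}(a). By Lemma \ref{lem:tags}(b), these
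tend to $\mu_V([0,s])$ and $\mu_V([0,s))$. Linearity gives the claim for step functions. It extends
to their uniform limits, because the sums and the integral are bounded by a fixed multiple of
$\sup|g|$.
\end{proof}

\end{document}
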